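\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumptions}[theorem]{Basic assumptions}
\numberwithin{equation}{section}

\newcommand\cB{\mathcal{B}}
\newcommand\cL{\mathcal{L}}
\newcommand\cR{\mathcal{R}}
\newcommand\cU{\mathcal{U}}
\newcommand\BE{\mathbb{E}}
\newcommand\BR{\mathbb{R}}
\newcommand\fm{\mathfrak{m}}
\newcommand\fr{\mathfrak{r}}
\newcommand\One{\mathbf{1}}
\newcommand\e{\mathrm{e}}
\newcommand\at{\mathrm{at}}
\newcommand\wrt{\,\mathrm{d}}
\newcommand\vep{\varepsilon}
\newcommand\si{\sigma}
\newcommand\la{\lambda}
\newcommand\norm[2]{\Vert #1\Vert_{#2}}
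\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[A criterion for atomic decomposition]
{A necessary and sufficient condition \\ for the atomic decomposition
of Hardy type spaces on noncompact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $M$ be a complete connected noncompact Riemannian manifold with locally
doubling measure and spectral gap; a local form of the gap suffices. We prove
that the Hardy type space $X^k(M)$ of Mauceri, Meda and Vallarino is
generated by their special atoms if and only if the solutions of
$(1+\cL)^kh=0$ satisfy a scale invariant oscillation inequality on small
balls. In that case bounded atoms suffice. No bound on the curvature, the
injectivity radius or the heat kernel is assumed. The condition is strictly
weaker than the local Poincar\'e inequality, and it depends on $k$: on a
certain surface the decomposition holds for $k=1$ only.
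\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a complete connected noncompact Riemannian manifold. Write $\mu$
for its Riemannian measure, $\cL$ for its nonnegative Laplace--Beltrami
operator and $b$ for the bottom of the $L^2$ spectrum of $\cL$. When $\mu$ is
locally doubling, Carbonaro, Mauceri and Meda \cite{CMM} developed a theory of
the Hardy space $H^1(M)$, whose atoms live on balls of radius at most $1$. To
obtain endpoint estimates for operators that are singular at infinity,
Mauceri, Meda and Vallarino \cite{MMV1} introduced the spaces
\[
X^k(M)=\bigl[\cL(\si+\cL)^{-1}\bigr]^kH^1(M),\qquad k=1,2,\ldots,
\]
where $\si$ is a sufficiently large constant.

In answer to a question of E.M.~Stein, they proved in \cite{MMV2} that
$X^k(M)$ coincides with the space $X^k_{\at}(M)$ generated by those
$H^1$-atoms that are orthogonal to every $V$ for which $\cL^kV$ is constant
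near the supporting ball. Their hypotheses \cite[Theorem~4.3]{MMV2} are that
$b>0$, that the injectivity radius is positive, and that the Ricci tensor and
its first $k$ covariant derivatives are bounded. In the later statement
\cite[Theorem~4.12]{MMV3} the number of derivatives is $2k-2$, and for $k=1$
the curvature hypothesis is a lower Ricci bound. There is a parallel result,
also in bounded geometry, for the spaces modelled on Goldberg's local Hardy
space \cite{Vo}, \cite[Theorem~4.13]{MaMV}. Martini, Meda and Vallarino
\cite{MaMV} showed that on rank one symmetric spaces it has no analogue for
noninteger $k$. On doubling spaces, atoms of the form $\cL^ku$ are used in
\cite{AMR,HLMMY}, and the resulting Hardy space is compared with classical
atomic spaces under a Poincar\'e inequality or two-sided Gaussian bounds
\cite{AMR,DP}.

Our aim is to decide exactly when the theorem of \cite{MMV2} holds. We assume
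only that $\mu$ is locally doubling and that the Dirichlet eigenvalues of the
balls of radius $2$ are bounded away from $0$, as they are if $b>0$. We prove
(Theorem~\ref{t: main}) that $X^k(M)=X^k_{\at}(M)$ \emph{if and only if} there
are positive constants $C$ and $\alpha$ such that
\[
\osc_{B(x,\rho)}h\le C\,(\rho/r)^\alpha\osc_{B(x,r)}h
\]
whenever $0<\rho\le r\le1$ and $(1+\cL)^kh=0$ in $B(x,r)$. When this is so,
$X^k(M)$ is the same space for all $\si>0$, and the atoms may be normalised in
$L^p$ for any $p$ in $(1,\infty]$. The results of \cite{MMV2} do not include
$p=\infty$.

The criterion is met for every $k$ if $M$ supports a local Poincar\'e
inequality (Corollary~\ref{c: Poincare}). In particular, the decomposition
holds for every metric that is bi-Lipschitz equivalent to a complete metric
with Ricci curvature bounded below, whatever the injectivity radius and even
if $b=0$. One might hope for a simpler answer: that the decomposition always
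holds, or that it is equivalent to the Poincar\'e inequality, or at least that
it is independent of $k$. All three statements are false, already for locally
doubling surfaces with $b>0$ (Theorem~\ref{t: examples}).

The proof in \cite{MMV2} relies on smooth partitions of unity and on gradient
estimates for kernels, and neither is available here. At small scales we use
instead the Hahn--Banach theorem. This step is a dual form of Campanato's
method \cite{Ca}, which on $\BR^n$ allows polynomials to replace constants in
the definition of $BMO$ (see also \cite{Be}). At the unit scale we show that
the oscillation inequality by itself forces the resolvent to decay
exponentially. We then combine the economical decomposition of
\cite{MMV1,MMV2} with finite propagation speed \cite{CGT}.

The paper is organised as follows. Section~\ref{s: background} contains our
assumptions and the facts about $H^1(M)$ that we need. In
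Section~\ref{s: atoms} we relate the atoms of \cite{MMV2} to atoms adapted to
$\si+\cL$. The main theorem is proved in Section~\ref{s: main}, except for
one lemma, whose proof occupies Section~\ref{s: proof}. In
Section~\ref{s: geometry} we give geometric conditions that imply the
criterion, and construct the examples.

The letters $C$ and $c$ stand for positive constants whose value may change at
each occurrence. They never depend on the points, balls or functions under
consideration. We write $A\asymp A'$ if $cA\le A'\le CA$. All our operators
are real, so we work with real-valued functions.

\section{Definitions and background}\label{s: background}

Balls are open. The ball $B$ has centre $c_B$ and radius $r_B$, and
$tB=B(c_B,tr_B)$. We write $\cB_s$ for the set of balls of radius at most $s$,
$f_B$ for the mean of $f$ on $B$, and
\[
\norm{f}{q,B}=\Bigl(\frac1{\mu(B)}\int_B|f|^q\wrt\mu\Bigr)^{1/q},
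\qquad \osc_Bf=\sup_Bf-\inf_Bf .
\]
The bottom of the Dirichlet spectrum of $\cL$ in $B$ is $\la_1(B)$.

\begin{assumptions}\label{a: basic}
The manifold $M$ is complete, connected and noncompact, and
\begin{enumerate}
\item[(i)] for each $s>0$ there is $D_s$ such that $\mu(2B)\le D_s\,\mu(B)$
for all $B$ in $\cB_s$;
\item[(ii)] $\inf_{x\in M}\la_1\bigl(B(x,2)\bigr)>0$.
\end{enumerate}
\end{assumptions}

Condition (i) for one value of $s$ implies it for all. It also implies (see
\cite[Section~5.2]{SC}) that for some positive $\nu$ and $\nu'$
\begin{align}
\mu\bigl(B(x,\rho)\bigr)&\le C\,(\rho/r)^{\nu}\,\e^{\nu\rho}\,
\mu\bigl(B(x,r)\bigr), &&0<r\le\rho,\label{f: doubling}\\
\mu\bigl(B(x,r)\bigr)&\le C\,(r/\rho)^{\nu'}\mu\bigl(B(x,\rho)\bigr),
&&0<r\le\rho\le1.\label{f: reverse}
\end{align}

\begin{definition}
Let $1<p\le\infty$. A \emph{$p$-atom} associated to $B$ is a function $a$
supported in $\overline B$ with $\int a\wrt\mu=0$ and
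$\norm ap\le\mu(B)^{-1/p'}$. The space \emph{generated} by a family of atoms
consists of the sums $\sum_j\la_ja_j$, with $a_j$ in the family and
$\sum_j|\la_j|<\infty$, normed by the infimum of $\sum_j|\la_j|$. The Hardy
space $H^1(M)$ is generated by the $2$-atoms associated to balls in $\cB_1$.
\end{definition}

For all $p$ in $(1,\infty]$ and $s>0$, the $p$-atoms associated to balls in
$\cB_s$ generate $H^1(M)$, with an equivalent norm \cite{CMM}. Only local
doubling is needed for this. Indeed, closed balls of bounded radius are spaces
of homogeneous type with uniform constants, so \cite[Theorem~A]{CW} gives the
independence of $p$. The independence of $s$ follows from the next lemma, a
form of the economical decomposition \cite[Lemma~5.7]{MMV1}.

For $t>0$ fix a maximal $t$-separated set $\Sigma_t$ and a Borel partition
$\{E_z:z\in\Sigma_t\}$ of $M$ with $B(z,t/2)\subset E_z\subset B(z,t)$.

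\begin{lemma}\label{l: economical}
Let $1<p\le\infty$ and $t>0$. Suppose that $o\in M$, that $\int v\wrt\mu=0$
and that
\[
S:=\sum_{z\in\Sigma_t}\bigl(1+d(z,o)\bigr)\,\mu(E_z)^{1/p'}\,
\norm{v}{L^p(E_z)}<\infty .
\]
Then $v=\sum_j\la_ja_j$, where the $a_j$ are $p$-atoms associated to balls of
radius exactly $2t$, and $\sum_j|\la_j|\le C_t\,S$.
\end{lemma}

\begin{proof}
Put $\psi_x=\One_{B(x,t)}/\mu(B(x,t))$ and $v_z=\int_{E_z}v\wrt\mu$. Since
$\sum_zv_z=0$,
\[
v=\sum_z(v\One_{E_z}-v_z\psi_z)+\sum_zv_z(\psi_z-\psi_o).
\]
A term of the first sum is at most $C\mu(E_z)^{1/p'}\norm v{L^p(E_z)}$ times
an atom associated to $B(z,2t)$. Along a minimising geodesic, $\psi_z-\psi_o$
telescopes into at most $1+d(z,o)/t$ differences $\psi_x-\psi_y$ with
$d(x,y)\le t$. Each of these is a bounded multiple of an atom associated to
$B(x,2t)$.
\end{proof}

Consequently, if $v$ is supported in an arbitrary ball $B$ and has integral
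$0$, then
\begin{equation}\label{f: large}
\norm v{H^1}\le C_p\,(1+r_B)\,\mu(2B)^{1/p'}\norm vp .
\end{equation}
For $r_B>1$ this follows from the lemma with $t=1/2$ and H\"older's
inequality.

For $\si>0$ put $\cR_\si=(\si+\cL)^{-1}$ and
$\cU_\si=\cL\cR_\si=I-\si\cR_\si$. The operator $\si\cR_\si$ is a contraction
of every $L^p(M)$, with a symmetric and strictly positive kernel. The operator
$\cU_\si^k$ is injective on $H^1(M)$. Indeed, if $f\in L^1(M)$ and
$\cU_\si^2f=0$, then $(\si\cR_\si)^nf=f-n\,\cU_\si f$ for all $n$, so
$\cU_\si f=0$. Moreover $\norm{\si\cR_\si f}1<\norm f1$ whenever $f$ changes
sign.

\begin{definition}
The space $X^k_\si(M)$ is $\cU_\si^kH^1(M)$, normed so that $\cU_\si^k$ is an
isometry.
\end{definition}

The space $X^k(M)$ of \cite{MMV2} is $X^k_{\beta^2}(M)$, where $2\beta$ is the
exponential rate of volume growth of $M$.

We shall use two more standard tools. The first is finite propagation speed
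\cite{CGT}.

\begin{remark}\label{r: fps}
Let $F$ be an even function in $L^1(\BR)$ whose Fourier transform is supported
in $[-t,t]$. Let $f\in L^2(M)$ be supported in $\overline{B(x,r)}$ and have
integral $0$. Then $F(\sqrt\cL)f$ is supported in $\overline{B(x,r+t)}$ and
has integral $0$. By Fourier inversion it is enough to know this for
$\cos(\xi\sqrt\cL)f$ with $|\xi|\le t$. For the integral, pair this function
with a test function equal to $1$ on a large ball: the result is even in $\xi$
and has vanishing second derivative.
\end{remark}

The second is the diffusion $(W_t)$ generated by $-\cL$ (see \cite{Hs}). Let
$T_B$ be its exit time from $B$, and put
\[
\Theta(B)=\sup_{y\in B}\BE_yT_B .
\]
This is the norm on $L^\infty(B)$ of the Dirichlet Green operator of $B$. For
$f$ smooth near $\overline B$, Dynkin's formula reads
\begin{equation}\label{f: Dynkin}
f(y)=\BE_yf(W_{T_B})+\BE_y\int_0^{T_B}\cL f(W_t)\wrt t,\qquad y\in B,
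\end{equation}
and the first term on the right is harmonic in $B$. Either $\cL f$ vanishes
somewhere in $B$ or it has constant sign there. Hence
\begin{equation}\label{f: inf}
\Theta(B)\,\inf_B|\cL f|\le\osc_Bf .
\end{equation}

\section{Special atoms}\label{s: atoms}

From now on $k$ is a positive integer.

\begin{definition}
For $\tau\ge0$, let $Q^k_\tau(B)$ be the space of functions $V$, smooth near
$\overline B$, such that $(\tau+\cL)^kV$ is constant near $\overline B$. A
\emph{$(k,p,\tau)$-atom} associated to $B$ is a $p$-atom associated to $B$
that annihilates $Q^k_\tau(B)$.

Let $0<s\le1$ and $\si>0$. We denote by $X^{k,p}_{\at,s}(M)$ the space
generated by the $(k,p,0)$-atoms associated to balls in $\cB_s$, and by
$Z^{k,p}_{\si,s}(M)$ the space generated by the $(k,p,\si)$-atoms associated
to such balls.
\end{definition}

Every $Q^k_\tau(B)$ contains the constants. The $(k,2,0)$-atoms are the
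$X^k$-atoms of \cite{MMV2}, so that $X^k_{\at}(M)=X^{k,2}_{\at,1}(M)$. The
next lemma adapts \cite[Proposition~3.3]{MMV2}.

\begin{lemma}\label{l: cancellation}
Let $\tau\ge0$, $1<p<\infty$ and $B\in\cB_1$, and let $f\in L^p(M)$ be
supported in $\overline B$. Then $f$ annihilates $Q^k_\tau(B)$ if and only if
$f=(\tau+\cL)^ku$, in the sense of distributions, for some $u$ in $L^p(M)$
with support in $\overline B$ and integral $0$. In this case
$\norm{\cL^ju}p\le C\norm fp$ for $0\le j\le k$, and $u=\cR_\tau^kf$ if
$\tau>0$.
\end{lemma}

\begin{proof}
If $\tau>0$, put $D=M$ and $G=\cR_\tau$. If $\tau=0$, let $G$ be the Dirichlet
Green operator of $D=B(c_B,2)$. In both cases $G$ is bounded on $L^p(D)$,
uniformly in $B$. For $\tau=0$ this follows by interpolation, because the
Dirichlet heat semigroup is contractive on $L^1$ and $L^\infty$ and decays on
$L^2$ at a uniform exponential rate.

Suppose that $f$ annihilates $Q^k_\tau(B)$, and set $u=G^kf$. If
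$\phi\in C_c^\infty(D)$ is constant near $\overline B$, then
$G^k\phi\in Q^k_\tau(B)$, so $\int u\phi\wrt\mu=\int f\,G^k\phi\wrt\mu=0$.
Thus $u$ is supported in $\overline B$ and has integral $0$. The identities
$(\tau+\cL)^ju=G^{k-j}f$ give the equation and the estimates.

Conversely, given such a $u$, we have
$\int fV\wrt\mu=\int u\,(\tau+\cL)^kV\wrt\mu$ for every $V$ smooth near
$\overline B$. This vanishes if $V\in Q^k_\tau(B)$. Taking $V=G^k\phi$, with
$\phi$ arbitrary in $C_c^\infty(D)$, shows that $u=G^kf$.
\end{proof}

\begin{proposition}\label{p: transfer}
For $1<p\le\infty$ the operator $\cU_\si^k$ maps $Z^{k,p}_{\si,s}(M)$
boundedly into $X^{k,p}_{\at,s}(M)$, and it is an isomorphism between these
spaces if $p<\infty$. In particular, $X^{k,p}_{\at,s}(M)$ is continuously
contained in $X^k_\si(M)$ for $1<p\le\infty$.
\end{proposition}

\begin{proof}
We apply Lemma~\ref{l: cancellation}, with exponent $2$ if $p=\infty$. If
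$a=(\si+\cL)^ku$ is a $(k,p,\si)$-atom, then $\cU_\si^ka=\cL^ku$, so
$2^{-k}\cU_\si^ka$ is a $(k,p,0)$-atom. If $p<\infty$ and $A=\cL^ku$ is a
$(k,p,0)$-atom, then $a=(\si+\cL)^ku$ is a bounded multiple of a
$(k,p,\si)$-atom, and $\cU_\si^ka=A$. We pass to infinite sums by the
continuity of $\cU_\si$ on $L^1(M)$. The last assertion holds because
$Z^{k,p}_{\si,s}\subset H^1$ and
$X^{k,\infty}_{\at,s}\subset X^{k,2}_{\at,s}$.
\end{proof}

\section{The criterion for the atomic decomposition of $X^k(M)$}
\label{s: main}

\begin{definition}
Let $\si>0$. We say that $M$ satisfies the \emph{oscillation inequality}
$(O_{k,\si})$ if there are $C$ and $\alpha>0$ such that
\[
\osc_{B(x,\rho)}h\le C\,(\rho/r)^\alpha\osc_{B(x,r)}h
\]
whenever $x\in M$, $0<\rho\le r\le1$ and $(\si+\cL)^kh=0$ in $B(x,r)$.
\end{definition}

By iteration, it is equivalent to ask for $\delta$ and $r_0$ in $(0,1]$ such
that $\osc_{\delta B}h\le\frac12\osc_Bh$ for all solutions in balls $B$ of
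$\cB_{r_0}$. Clearly $(O_{k+1,\si})$ implies $(O_{k,\si})$. The inequality
also applies when $(\si+\cL)^kh$ is constant, since $h$ then differs from a
solution by a constant.

Our theorem rests on two lemmata. The first gives necessity.

\begin{lemma}\label{l: necessity}
If $Z^{k,p}_{\si,1}(M)=H^1(M)$ for some $p$ in $(1,\infty)$, then
$(O_{k,\si})$ holds.
\end{lemma}

\begin{proof}
Let $q=p'$. By the open mapping theorem the norms of the two spaces are
equivalent. Pairing a bounded function $g$ with $p$-atoms, we deduce that
\begin{equation}\label{f: BMO}
\sup_{B\in\cB_1}\norm{g-g_B}{q,B}
\le C\sup_{B\in\cB_1}\ \inf_{V\in Q^k_\si(B)}\norm{g-V}{q,B}.
\end{equation}

Let $h$ be a bounded solution of $(\si+\cL)^kh=0$ in $B(y,r)$, where $r\le1$.
For $t\le r$ set
\[
K(t)=\sup\bigl\{\norm{h-h_B}{q,B}:\ d(c_B,y)+r_B\le t\bigr\}.
\]
Put $r_j=2^{-j}r$ and $B_j=B(y,r_j)$. Choose $\phi_j:M\to[0,1]$ equal to $1$
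on $B_{j+1}$, vanishing off $B_j$, and with Lipschitz constant $2/r_j$. For a
positive integer $N$ let
\[
g=\sum_{j=2}^{N+1}g_j,\qquad g_j=\phi_j\,(h-h_{B_j}).
\]
We claim that the right-hand side of \eqref{f: BMO} is at most $CK(r)$, with
$C$ independent of $N$. Fix $B=B(z,\rho)$ in $\cB_1$. Only those $j$ for which
$B_j$ meets $B$ contribute.

If $r_j<\rho$, we approximate $g_j$ by $0$. By \eqref{f: reverse} and doubling,
\[
\norm{g_j}{q,B}\le\bigl(\mu(B_j)/\mu(B)\bigr)^{1/q}K(r)
\le C\,(r_j/\rho)^{\nu'/q}K(r).
\]
If $r_j\ge\rho$, then $d(z,y)+r_j\le3r_j<r$. Thus
$V_j=\phi_j(z)\,(h-h_{B_j})$ belongs to $Q^k_\si(B)$. Compare the means of $h$
on the successive balls $B,2B,4B,\ldots$ of radius at most $r_j$, then on
$3B_j$, and finally on $B_j$. This gives
\[
\norm{g_j-V_j}{q,B}\le\frac{2\rho}{r_j}\,\norm{h-h_{B_j}}{q,B}
\le C\,\frac\rho{r_j}\Bigl(1+\log\frac{r_j}\rho\Bigr)K(r).
\]
Summing over $j$ proves the claim.

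On $B_{N+2}$ the function $g-Nh$ is constant. Hence \eqref{f: BMO} yields
\[
N\,K(2^{-N-2}r)\le C\,K(r).
\]
The same holds with any smaller radius in place of $r$. Fix $N\ge2C$ and
iterate. We obtain $\alpha>0$ such that
\[
\norm{h-h_{B(y,t)}}{q,B(y,t)}\le C\,(t/r)^\alpha\osc_{B(y,r)}h,
\qquad 0<t\le r .
\]
As $h$ is continuous, a sum over dyadic radii gives the same bound for
$|h(y)-h_{B(y,t)}|$.

Finally, let $h$ be a bounded solution in $B(x,r)$, let $\rho\le r/2$ and
$y\in B(x,\rho)$. Apply these estimates in $B(y,r/2)$ and in $B(x,r)$. They
show that $|h(y)-h_{B(y,\rho)}|$ and $|h_{B(y,\rho)}-h_{B(x,2\rho)}|$ are at
most $C(\rho/r)^\alpha\osc_{B(x,r)}h$, which proves $(O_{k,\si})$.
\end{proof}

The second lemma is proved in Section~\ref{s: proof}.

\begin{lemma}\label{l: sufficiency}
Suppose that $(O_{k,\si})$ holds. Then
\begin{enumerate}
\item[(i)] $Z^{k,\infty}_{\si,s}(M)=H^1(M)$, with equivalent norms, for every
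$s$ in $(0,1]$;
\item[(ii)] $\cR_\tau$ is bounded on $H^1(M)$ for every $\tau>0$.
\end{enumerate}
\end{lemma}

We can now state and prove our main result.

\begin{theorem}\label{t: main}
Let $M$ satisfy the Basic assumptions~\ref{a: basic}, and let $k$ be a
positive integer. The following are equivalent:
\begin{enumerate}
\item[(i)] $X^k_\si(M)=X^{k,p}_{\at,s}(M)$ for some $\si>0$, some $p$ in
$(1,\infty]$ and some $s$ in $(0,1]$;
\item[(ii)] $X^k_\si(M)=X^{k,p}_{\at,s}(M)$, with equivalent norms, for all
such $\si$, $p$ and $s$;
\item[(iii)] $(O_{k,\si})$ holds for some $\si>0$;
\item[(iv)] $(O_{k,\si})$ holds for all $\si>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $X^k_\si=X^{k,p}_{\at,s}$. The atomic space grows when $s$
increases or $p$ decreases, and it is always contained in $X^k_\si$. So we may
assume that $s=1$ and $p<\infty$. Proposition~\ref{p: transfer} and the
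injectivity of $\cU_\si^k$ give $Z^{k,p}_{\si,1}=H^1$, and
Lemma~\ref{l: necessity} gives $(O_{k,\si})$. Thus (i) implies (iii), and (ii)
implies (iv).

It remains to prove that (iii) implies (ii). Assume $(O_{k,\si})$. By
Lemma~\ref{l: sufficiency}~(i) and Proposition~\ref{p: transfer} we have the
continuous inclusions
\[
X^k_\si=\cU_\si^kZ^{k,\infty}_{\si,s}\subset X^{k,\infty}_{\at,s}
\subset X^{k,p}_{\at,s}\subset X^k_\si .
\]
For $\tau>0$ we have $\cU_\tau^k=\cU_\si^k\,(I+(\si-\tau)\cR_\tau)^k$. By
Lemma~\ref{l: sufficiency}~(ii), $I+(\si-\tau)\cR_\tau$ is an automorphism of
$H^1$, with inverse $I+(\tau-\si)\cR_\si$. Therefore $X^k_\tau=X^k_\si$, with
equivalent norms.
\end{proof}

\begin{remark}
Assumption~\ref{a: basic}~(ii) is used only in Lemma~\ref{l: cancellation}
with $\tau=0$, to bound $\norm{\cU_\si^{-k}A}p$ by $\norm Ap$ for an atom $A$.
Lemmata~\ref{l: necessity} and~\ref{l: sufficiency} need local doubling
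alone. So does the theorem, if the size condition on $A$ is replaced by the
same condition on $\cU_\si^{-k}A$.
\end{remark}

\section{Geometric conditions and examples}\label{s: geometry}

In this section $\si=1$, and we write $(O_k)$ for $(O_{k,1})$. We first derive
$(O_k)$ from properties of harmonic functions and exit times. The estimate
\eqref{f: Poisson} below is of a kind familiar in heat kernel theory; see, for
instance, \cite{GT}.

\begin{proposition}\label{p: exit}
Suppose that there are $r_0$ in $(0,1]$ and $\gamma>0$ such that, for all $B$
in $\cB_{r_0}$ and $\vep$ in $(0,1)$,
\begin{enumerate}
\item[(a)] $\osc_{\vep B}h\le C\vep^\gamma\osc_Bh$ if $h$ is harmonic in $B$;
\item[(b)] $\Theta(\vep B)\le C\vep^\gamma\Theta(B)$,\quad
$\Theta(B)\le C\,\Theta(\frac12B)$\quad and\quad $\Theta(B)\le C$.
\end{enumerate}
Then $(O_k)$ holds for every $k$.
\end{proposition}

\begin{proof}
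Let $B\in\cB_{r_0}$ and let $f$ be smooth near $\overline B$. Formula
\eqref{f: Dynkin} in $\vep B$, together with (a) and (b), gives
\begin{equation}\label{f: Poisson}
\osc_{\vep^2B}f\le C\vep^\gamma\Bigl(\osc_Bf+\Theta(B)\sup_B|\cL f|\Bigr).
\end{equation}

Let $(1+\cL)^kh=0$ in $B_0=B(x,r)$, where $r\le r_0$. After decreasing $r$
slightly, we may assume that $h$ is smooth near $\overline{B_0}$. For $y$ in
$B_0$ let $B_y$ be the ball with centre $y$ and radius $(r-d(x,y))/4$. If
$z\in B_y$, then $B_y\subset4B_z$, so $\Theta(B_y)\le C\,\Theta(B_z)$. Set
\[
S_0=\osc_{B_0}h,\qquad
S_j=\sup_{y\in B_0}\Theta(B_y)^j\,|\cL^jh(y)|\quad(j\ge1).
\]
These numbers are finite. By \eqref{f: inf},
\[
|\cL^jh(y)|\le\osc_{\vep^2B_y}\cL^jh
+\Theta(\vep^2B_y)^{-1}\osc_{B_y}\cL^{j-1}h .
\]
Multiplying by $\Theta(B_y)^j$ and using \eqref{f: Poisson} and (b), we get
\[
S_j\le C\vep^\gamma(S_j+S_{j+1})+C_\vep S_{j-1},\qquad 1\le j\le k .
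\]
By induction on $j$ it follows that $S_j\le\delta S_{j+1}+C_\delta S_0$ for
every $\delta>0$. Since $\cL(1+\cL)^kh=0$ and $\Theta$ is bounded, we also
have $S_{k+1}\le C\max_{1\le j\le k}S_j$. Taking $\delta$ small, we conclude
that
\begin{equation}\label{f: interior}
S_j\le C\,S_0,\qquad 1\le j\le k.
\end{equation}
Now \eqref{f: Poisson} in $B_x$ gives
$\osc_{\vep^2B_x}h\le C\vep^\gamma S_0$, as required.
\end{proof}

We say that $M$ supports a \emph{local Poincar\'e inequality} if for each
$s>0$ we have $\norm{f-f_B}{2,B}\le C_s\,r_B\norm{\nabla f}{2,B}$ for all $B$
in $\cB_s$ and all smooth $f$.

\begin{corollary}\label{c: Poincare}
Let $M$ be complete, connected, noncompact and locally doubling, and let it
support a local Poincar\'e inequality. Then $X^k_\si(M)=X^{k,p}_{\at,s}(M)$
for all $k$, $\si$, $p$ and $s$. In particular, this holds if the metric is
bi-Lipschitz equivalent to a complete metric with Ricci curvature bounded
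below.
\end{corollary}

\begin{proof}
A function supported in $B(x,2)$ vanishes on a unit ball contained in
$B(x,4)$. So the Poincar\'e inequality in $B(x,4)$ gives
Assumption~\ref{a: basic}~(ii).

By the theorem of Grigor'yan and Saloff-Coste \cite[Chapter~5]{SC}, the
hypotheses imply the local parabolic Harnack inequality. Hence they imply
condition (a) of Proposition~\ref{p: exit} and the heat kernel bound
$p_t(y,z)\le C/\mu(B(y,\sqrt t))$ for $t\le1$. By this bound and
\eqref{f: reverse}, there is a constant $L$ such that
$\mathbb P_y(T_B>Lr_B^2)\le1/2$ whenever $y\in B$ and $Lr_B^2\le1$. The Markov
property then gives $\Theta(B)\le2Lr_B^2$. On the other hand,
$\Theta(B)\ge1/\la_1(B)\ge c\,r_B^2$ by doubling. Thus (b) holds, and we apply
Theorem~\ref{t: main}.

Local doubling and the local Poincar\'e inequality follow from a lower Ricci
bound \cite[Section~5.6]{SC}, and together they are invariant under
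bi-Lipschitz changes of the metric.
\end{proof}

\begin{remark}\label{r: uniform}
In this situation \eqref{f: interior} gives
$|\cL^jh(c_B)|\le Cr_B^{-2j}\osc_Bh$ for $1\le j\le k$, for every solution in
a ball $B$ of $\cB_1$. By the equation, also
$|h(c_B)|\le Cr_B^{-2k}\osc_Bh$. The constants here and in $(O_k)$ depend only
on $k$ and on the doubling and Poincar\'e constants.
\end{remark}

\begin{theorem}\label{t: examples}
There are complete, locally doubling surfaces $M_0$, $M_1$ and $M_\infty$,
each with $b>0$, such that the equality $X^k_\si=X^k_{\at}$
\begin{enumerate}
\item[(i)] holds on $M_0$ for no $k$;
\item[(ii)] holds on $M_1$ for $k=1$ and for no other $k$;
\item[(iii)] holds on $M_\infty$ for every $k$, although $M_\infty$ does not
support a local Poincar\'e inequality.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{t: main}, we need only decide when $(O_k)$ holds. We thicken
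weighted trees, a standard device in spectral geometry (see \cite{EP}), and
insert them in a hyperbolic cusp.

\smallskip
\emph{Step I: thickening a tree.} By a tree $\Gamma$ we mean the real line
with at most two segments of length at most $1$, the \emph{branches}, attached
at distinct points of $[0,1/4]$. The vertices are these points and the tips of
the branches. The \emph{core} is the union of $[-1,1]$ and the branches. The
tree carries a smooth positive weight $w$, equal to $1$ near the vertices and
off the core. Put
\[
\wrt\fm=w\wrt x,\qquad \wrt\fr=w^{-1}\wrt x,\qquad \cL h=-w^{-1}(wh')'.
\]
For a solution of $(1+\cL)^kh=0$ on $\Gamma$ we require that each $\cL^jh$ be
continuous and satisfy Kirchhoff's condition: its outgoing derivatives at each
vertex add up to $0$.

For small $\eta>0$ we form a surface $S_\eta$. Each edge is replaced by a tube
with metric $\mathrm dx^2+\eta^2w(x)^2\mathrm d\theta^2$. Each vertex is
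replaced by a \emph{joint}, which is a fixed pair of pants or a fixed cap with
flat cylindrical collars, dilated by $\eta$. The projection
$\pi:S_\eta\to\Gamma$ that collapses circles and joints changes distances by
$O(\eta)$.

There is $\rho_\Gamma>0$ such that, for small $\eta$, each ball of radius
$\rho_\Gamma$ in $S_\eta$ is isometric to a ball in a complete surface that is
$2$-bi-Lipschitz equivalent to a dilate of one of three models. These are the
flat cylinder, and the cap and the pair of pants prolonged by half-cylinders.
The models have bounded geometry and are roughly isometric to a line, a
half-line and a tripod, so they satisfy the doubling and Poincar\'e
inequalities at all scales \cite{CS}. Hence, on balls of radius at most
$\rho_\Gamma$, doubling, $(O_k)$ and the bounds in Remark~\ref{r: uniform}
hold with constants independent of $\Gamma$ and $\eta$.

Fix $\Gamma$ and let $\eta\to0$ along a sequence. We need two facts.

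(A) \emph{Let $U\subset\Gamma$ be open, and let $h_\eta$ be solutions in
$\pi^{-1}(U)$ with uniformly bounded oscillation. Then, along a subsequence,
$h_\eta-h\circ\pi\to0$ locally uniformly, for some solution $h$ in $U$.}

Indeed, by the preceding paragraph the functions $\cL^jh_\eta$ are locally
uniformly bounded and H\"older continuous, so they have continuous limits on
$U$ along a subsequence. Their averages over the circles of a tube solve a
fixed linear ordinary differential equation. Therefore the averages converge
with all derivatives, up to the ends of the tube. A joint has area
$O(\eta^2)$ and boundary circles of length $2\pi\eta$. By the divergence
theorem, the averages satisfy Kirchhoff's condition up to $O(\eta)$.

(B) \emph{Every solution $h$ on $\Gamma$ is such a limit on the union $U$ of
$(-2,2)$ and the branches.}

Indeed, by solving $k$ Dirichlet problems in $\pi^{-1}(U)$ we find a solution
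$h_\eta$ such that $(1+\cL)^jh_\eta$ takes the constant boundary values
$(1+\cL)^jh(\pm2)$ for $0\le j<k$. The maximum principle bounds the $h_\eta$
uniformly. The limit in (A) has the same boundary data as $h$, so it equals
$h$ by the maximum principle on $U$.

\smallskip
\emph{Step II: gluing.} Let $\Gamma_N$, $N\ge1$, be trees on which, uniformly
in $N$, the measure $\fm$ is doubling and the core has bounded $\fm$-measure
and $\fr$-measure. Start with $\BR\times\mathbb S^1$, with the metric
$\mathrm dx^2+\e^{2x}\mathrm d\theta^2$. Choose integers $x_N$ with
$x_1\le-20$ and $x_{N+1}\le x_N-20$, and put $\eta_N=\e^{x_N}$. Replace the
region $|x-x_N|\le5$ by the part of the surface $S_{\eta_N}$ of $\Gamma_N$
that lies over $[-5,5]$ and the branches. Interpolate the warping function on
$5\le|x-x_N|\le6$ by $\eta_N$ times a fixed profile. Call the resulting
complete surface $M$.

We may take each $\eta_N$ as small as we please. A ball of radius at most $1$
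that meets no core is a ball in a fixed complete surface of bounded curvature,
to which Corollary~\ref{c: Poincare} applies. Any other such ball is a ball in
some $S_{\eta_N}$. If its radius exceeds $\rho_{\Gamma_N}/2$, its area is
comparable to $\eta_N$ times the $\fm$-measure of the corresponding ball of
$\Gamma_N$. Hence $M$ is locally doubling.

We check that $b>0$. Let $\phi\in C_c^\infty(M)$. For $j\le0$, let $K_j$ be
the part of $M$ between the circles $x=j\pm1/2$, branches included. Let $a_j$
be the mean of $\phi$ on the circle $x=j+1/2$, and put
$I_j=\int_{K_j}|\nabla\phi|^2\wrt\mu$. Hardy's inequality on the rays
$\theta=\text{const}$ gives
\[
a_0^2+\int_{x\ge1/2}\phi^2\wrt\mu\le C\norm{\nabla\phi}2^2 .
\]
The means of $\phi$ on any two circles in $K_j$ differ by at most
$C(\e^{-j}I_j)^{1/2}$. This follows from Schwarz's inequality and the bound on
$\fr$ along the tubes, and from the Poincar\'e and trace inequalities on the
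joints. Since $\mu(K_j)\le C\e^j$, the Poincar\'e inequalities on circles and
joints now give $\int_{K_j}\phi^2\wrt\mu\le C(\e^ja_j^2+I_j)$. Also
\[
\e^{j/2}|a_j|\le\e^{j/2}|a_0|+C\sum_{j<i\le0}\e^{(j-i)/2}I_i^{1/2}.
\]
Young's inequality yields $\norm\phi2\le C\norm{\nabla\phi}2$.

Suppose that the $\Gamma_N$ satisfy $(O_k)$ uniformly. Choose $\delta$ so that
$\osc_{2\delta B}h\le\frac14\osc_Bh$ for solutions on all of them. If $\eta_N$
is small enough, then $\osc_{\delta B}h\le\frac12\osc_Bh$ for solutions in
balls of $S_{\eta_N}$ that meet the core and have radius in
$[\rho_{\Gamma_N},1]$. Otherwise, (A) applied to a sequence of normalised
counterexamples would contradict the choice of $\delta$. Smaller balls were
treated in Step~I. Hence $M$ satisfies $(O_k)$. To obtain this for infinitely
many $k$ at once, we impose on $\eta_N$ the conditions for $k\le N$ only. The
finitely many cores with $N<k$ lie in a region of bounded curvature.

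In the opposite direction, suppose that there are solutions $h_N$ on
$\Gamma_N$ and radii $r_N'<r_N\le1$ such that
\begin{equation}\label{f: failure}
r_N'/r_N\to0,\qquad 0<\osc_{B(0,r_N)}h_N\le C\osc_{B(0,r_N')}h_N .
\end{equation}
Then (B) shows that $(O_k)$ fails on $M$ if the $\eta_N$ are small enough.

\smallskip
\emph{Step III: the surface $M_0$.} Take no branches, and
$w(x)\asymp\min(1,N^{-2}+N^2x^2)$. Then $\fm$ is uniformly doubling,
$\fr([-1,1])\le C$ and $\fr([-N^{-2},N^{-2}])\ge c$. Let $h$ solve
$(wh')'=wh$ with $h(-1)=0$ and $wh'(-1)=1$. On $[-1,1]$ we have $wh'\ge1$,
and $0\le h\le C$ by Gronwall's lemma. So \eqref{f: failure} holds for $k=1$,
with $r_N=1$ and $r_N'=N^{-2}$.

\smallskip
\emph{Step IV: the surface $M_\infty$.} We localise a product of the type
considered by Kahane \cite{Ka}. Let $\varphi$ be the $1$-periodic function
with the values $1$, $3/2$, $1/2$, $1$ on the four quarters of $[0,1)$. Its
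mean is $1$, and the mean of $1/\varphi$ is $\kappa=7/6$. Put $\ell=4^{-N}$.
For $0\le x<1$ let $n(x)$ be the largest integer $n\le N$ with $x<4^{-n}$, and
let $n(x)=0$ for $x\ge1$. Define an even function $w_N$ by
\[
w_N(x)=\prod_{n(x)<j\le2n(x)}\varphi(4^jx),\qquad x\ge0 .
\]
The factors depend on distinct $4$-adic digits of $x$. Hence the associated
measures satisfy
\begin{equation}\label{f: weight}
\fm([0,r])\asymp r\quad(r>0),\qquad
\fr([0,4^{-n}])\asymp(\kappa/4)^n\quad(0\le n\le N).
\end{equation}

Both measures are doubling, uniformly in $N$. To see this it suffices to
compare two adjacent $4$-adic intervals of equal length in $[0,\infty)$. The
means of $\varphi(4^jx)^{\pm1}$ on them agree for all $j$ but at most one,
because the first and last values of $\varphi$ coincide. If $n(\cdot)$ is
constant on each interval, the two ranges of $j$ differ by at most three
indices, so the means of $w_N^{\pm1}$ are comparable. Otherwise one interval
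is $[0,4^{-i})$ with $i<N$, and we use \eqref{f: weight}. The jumps of $w_N$
have bounded ratio and avoid $0$, $\ell$ and $1$. We smooth them out, changing
$w_N$ by a bounded factor.

The Green function of an interval $I=(x_1,x_2)$ with respect to $\fm$ is
$\fr([x_1,x])\,\fr([y,x_2])/\fr(I)$ for $x\le y$. By doubling,
\begin{equation}\label{f: exit interval}
\Theta(I)\asymp\fm(I)\,\fr(I).
\end{equation}

Let $\Gamma_N$ be the line with weight $w_N$. Its harmonic functions are the
affine functions of $H(x)=\int_0^x\mathrm d\fr$. By \eqref{f: exit interval}
and the doubling and reverse doubling properties of $\fm$ and $\fr$,
conditions (a) and (b) of Proposition~\ref{p: exit} hold uniformly. The proof
of that proposition applies without change to the weighted line. So the
$\Gamma_N$ satisfy every $(O_k)$ uniformly, and Step~II gives a surface
$M_\infty$ that satisfies every $(O_k)$. On $I=(-\ell,\ell)$, however, $H$ has
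mean $0$ and
\[
\int_IH^2\wrt\fm\Big/\int_I|H'|^2\wrt\fm\asymp\fm(I)\,\fr(I)
\asymp\kappa^N\ell^2 .
\]
For small $\eta_N$, the functions $H\circ\pi$ violate the local Poincar\'e
inequality on $M_\infty$.

\smallskip
\emph{Step V: the surface $M_1$.} Give the line the weight $1$. Attach a long
branch $[0,1]$ at the point $0$ and a short branch $[0,\ell]$ at the point
$\ell$. Each is attached by its end $0$ and carries the weight $w_N$. By
\eqref{f: weight} and the doubling property of $w_N$, these trees satisfy the
hypotheses of Step~II.

First we prove $(O_1)$. Let $h$ be a solution in a ball $B$ of radius $r\le1$,
with $\osc_Bh=1$. Put $\Lambda=\sup_B|h|$ and $J=wh'$, so that $J'=wh$. Let
$I\subset B$ be an interval contained in an edge. Since
$\Lambda\le1+\inf_I|h|$, formulae \eqref{f: inf} and \eqref{f: exit interval}
give the first of the estimates
\begin{equation}\label{f: flux}
\Lambda\,\fm(I)\,\fr(I)\le C,\qquad
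\sup_I|J|\le\frac1{\fr(I)}+\Lambda\,\fm(I)\le\frac C{\fr(I)} .
\end{equation}
The second follows from $\fr(I)\inf_I|J|\le1$. Thus, for some $\gamma>0$ and
every subinterval $I'$ of $I$,
\[
\osc_{I'}h\le C\,\fr(I')/\fr(I)\le C\,(|I'|/|I|)^\gamma .
\]

Let $\delta\le1/8$. The tree has five edges, and we estimate the oscillation
of $h$ on the intersection of $\delta^2B$ with each of them. By the last
inequality, an edge of length at least $\delta r$ contributes at most
$C\delta^\gamma$. If a shorter edge meets $\delta^2B$, then $\ell<\delta r$
and $B\supset B(0,r/2)$. On the short branch $|J|\le\Lambda\,\fm([0,\ell])$,
because $J$ vanishes at the tip. The oscillation there is at most
$\Lambda\,\fm([0,\ell])\,\fr([0,\ell])\le C\delta$, by \eqref{f: weight} and
\eqref{f: flux} for the interval $(0,r/2)$ of the \emph{long} branch. On the
edge $[0,\ell]$ of the line, Kirchhoff's condition at $\ell$ and
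\eqref{f: flux} for the interval $(\ell,r/2)$ of the line give
$|J|\le C/r+C\Lambda\ell\le C/r$. The oscillation there is at most $C\delta$
as well. So $(O_1)$ holds uniformly.

Next we disprove $(O_2)$. We construct $f$ and $h$ on $\Gamma_N$ with
$(1+\cL)f=0$ and $(1+\cL)h=f$. Both vanish on the long branch. On the
half-line $x\le\ell$ we set
\[
f(x)=\sinh x,\qquad h(x)=\tfrac12(\sinh x-x\cosh x).
\]
The vertex conditions then determine $f$ and $h$, first on the short branch
and then for $x\ge\ell$.

Let $G$ be the Green operator of $\cL$ on the short branch, with the Dirichlet
condition at the root and the Neumann condition at the tip. Then
$\sup G\One\asymp\kappa^N\ell^2$, which tends to $0$. On that branch
$f=f(\ell)-Gf$ and $h=h(\ell)+G(f-h)$, where $f(\ell)\asymp\ell$ and
$|h(\ell)|\le\ell^3$ are the values at the root. For large $N$ it follows
that, on the short branch,
\[
f\asymp\ell,\qquad f-h\asymp\ell,\qquad
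\sup|h|\asymp\osc h\asymp\kappa^N\ell^3 .
\]
The derivatives of $f$ and $h$ at the root are $O(\ell^2)$, since
$\fm([0,\ell])\asymp\ell$. Solving the equations for $x\ge\ell$, we find that
$|f|\le Cr$ and $|h|\le Cr^3$ on the interval $[-r,r]$ of the line, for
$\ell\le r\le1$. Hence \eqref{f: failure} holds for $k=2$ and large $N$, with
$r_N=\kappa^{N/3}\ell$ and $r_N'=2\ell$.

Step~II gives a surface $M_1$ that satisfies $(O_1)$ but not $(O_2)$, and
therefore no $(O_k)$ with $k\ge2$.
\end{proof}

\section{Proof of Lemma~\ref{l: sufficiency}}\label{s: proof}

Throughout this section we assume $(O_{k,\si})$, and hence $(O_{1,\si})$. We
write $Q(B)$ for $Q^k_\si(B)$. The first ingredient is a mean value
inequality, together with its dual form.

\begin{lemma}\label{l: correction}
Let $B\in\cB_1$ and $0<\theta\le1/2$.
\begin{enumerate}
\item[(i)] If $V\in Q(B)$, then $\sup_{\frac12B}|V|\le C\norm V{1,B}$.
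\item[(ii)] If $f\in L^1(M)$ is supported in $\overline{\theta B}$, there is
$f^*$, supported in $\overline B$, such that $f-f^*$ annihilates $Q(B)$ and
$\norm{f^*}\infty\le C\norm f1/\mu(B)$. If $\int f\wrt\mu=0$, we may replace
$C$ by $C\theta^\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $y$ in $B$ put $\delta(y)=1-d(y,c_B)/r_B$ and $B_y=B(y,\delta(y)r_B/2)$.
Let $S=\sup_B\delta^\nu|V|$, which is finite. By $(O_{k,\si})$ and
\eqref{f: doubling}, for $0<\vep<1$,
\[
|V(y)|\le\norm V{1,\vep B_y}+C\vep^\alpha\sup_{B_y}|V|
\le C\,\delta(y)^{-\nu}\bigl(\vep^{-\nu}\norm V{1,B}+\vep^\alpha S\bigr).
\]
Taking $\vep$ small gives $S\le C\norm V{1,B}$, which proves (i).

By (i), $|\int fV\wrt\mu|\le C\norm f1\norm V{1,B}$ for $V$ in $Q(B)$. If $f$
has integral $0$, then
\[
\Bigl|\int fV\wrt\mu\Bigr|\le\norm f1\osc_{\theta B}V
\le C\theta^\alpha\norm f1\norm V{1,B}.
\]
Extend this functional to $L^1(B)$ by the Hahn--Banach theorem, and let $f^*$
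be the bounded function that represents the extension.
\end{proof}

The second ingredient takes the place of heat kernel estimates.

\begin{lemma}\label{l: tails}
For each $\tau>0$ there is $\gamma>0$ such that the following hold.
\begin{enumerate}
\item[(i)] $\BE_x\exp(-\tau T_{B(x,\rho)})\le C\e^{-\gamma\rho}$ for all $x$
in $M$ and $\rho>0$.
\item[(ii)] For $f$ in $L^1(M)$ and $o$ in $M$ we have
$\tau\int\cR_\tau f\wrt\mu=\int f\wrt\mu$ and
\[
\int\bigl(1+d(o,\cdot)\bigr)\,|\cR_\tau f|\wrt\mu
\le C\int\bigl(1+d(o,\cdot)\bigr)\,|f|\wrt\mu .
\]
\item[(iii)] If $B=B(x,r)$, $r\le1/2$ and $\Theta(B)\ge\vep>0$, then
\[
\sup_B\cR_\tau\One_{M\setminus B(x,\rho)}
\le C_\vep\,(r/\rho)^\gamma\,\e^{-\gamma\rho},\qquad\rho\ge r .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For a ball $D$ put $h_D(y)=\BE_y\exp(-\si T_D)$. In $D$ we have $0<h_D<1$ and
$(\si+\cL)h_D=0$. By the probabilistic formula for the resolvent and Jensen's
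inequality,
\begin{equation}\label{f: tail}
\tau\,\cR_\tau\One_{M\setminus D}(y)\le\BE_y\exp(-\tau T_D)
\le h_D(y)^{\min(1,\tau/\si)},\qquad y\in D .
\end{equation}

To prove (i), let $D=B(x,1)$ and $u=1-h_D$, so that $(\si+\cL)u=\si$. Multiply
this equation by $\phi^2u^{-m}$, where $m\ge1$ and $\phi$ is Lipschitz with
compact support in $D$, and integrate by parts:
\begin{align*}
\si\int\phi^2u^{-m}\wrt\mu
&=\int\bigl(\si\phi^2u^{1-m}+2\phi\,u^{-m}\,\nabla u\cdot\nabla\phi
-m\,\phi^2u^{-m-1}|\nabla u|^2\bigr)\wrt\mu\\
&\le\int\bigl(\si\phi^2+|\nabla\phi|^2\bigr)\,u^{1-m}\wrt\mu .
\end{align*}
Fix an integer $m>\nu/\alpha$. Using this inequality $m$ times, with nested
cutoff functions, we obtain $\int_{\frac12D}u^{-m}\wrt\mu\le C\mu(D)$. By
$(O_{1,\si})$, $u\le Cu(x)$ on the ball with centre $x$ and radius
$u(x)^{1/\alpha}/2$. So \eqref{f: doubling} gives
$u(x)^{-m+\nu/\alpha}\le C$. This means that $h_D(x)\le\vartheta$ for a
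constant $\vartheta<1$ independent of $x$.

To leave $B(x,\rho)$, the diffusion must make $\lfloor\rho\rfloor$ successive
displacements of length~$1$. The strong Markov property gives
$h_{B(x,\rho)}(x)\le\vartheta^{\lfloor\rho\rfloor}$, and (i) follows from
\eqref{f: tail}.

By (i) the diffusion does not explode, so $\tau\cR_\tau\One=\One$. By (i) and
\eqref{f: tail}, $\cR_\tau[d(y,\cdot)](y)\le C$ for all $y$. Now (ii) follows
from the triangle inequality and the symmetry of the kernel of $\cR_\tau$.

To prove (iii), let $D=B(x,\rho)$. If $r<\rho\le1$, then \eqref{f: inf} and
$(O_{1,\si})$ give
\[
\si\vep\inf_Bh_D\le\osc_Bh_D\le C\,(r/\rho)^\alpha,
\]
so $\sup_Bh_D\le C_\vep(r/\rho)^\alpha$. If $\rho>1$, then
$\sup_Bh_D\le C_\vep r^\alpha$, because $h_D$ decreases as $D$ grows. Also
$\sup_Bh_D\le C\e^{-c\rho}$, because $B(y,\rho/2)\subset D$ for $y$ in $B$.
Take the geometric mean of the last two bounds, and use \eqref{f: tail}.
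\end{proof}

\begin{proof}[Proof of Lemma~\ref{l: sufficiency}~{\rm(i)}]
Write $Z$ for $Z^{k,\infty}_{\si,s}(M)$, a Banach space continuously contained
in $H^1(M)$, and put $t=s/8$. Call a subset of $H^1(M)$ \emph{approximable} if
for each $\vep>0$ there is $C_\vep$ such that each of its elements can be
written as $g+g'$, with $\norm gZ\le C_\vep$ and $\norm{g'}{H^1}\le\vep$. This
property is preserved when we form sums with coefficients in a bounded subset
of $\ell^1$.

If the unit ball of $H^1(M)$ is approximable, we take $\vep=1/2$ and iterate
to get $\norm fZ\le C\norm f{H^1}$. It therefore suffices to show that the
$\infty$-atoms associated to balls in $\cB_t$ form an approximable set.

\smallskip
\emph{Step I: the $(k,2,\si)$-atoms associated to balls in $\cB_{s/2}$ form an
approximable set.} Let $a$ be such an atom, associated to $B$. For
$\Lambda\ge1$, let $f$ equal $a$ where $|a|>\Lambda/\mu(B)$, and $0$
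elsewhere. The bound on $\norm a2$ gives
\[
\norm f1\le\Lambda^{-1},\qquad
\norm f{3/2}\le\Lambda^{-1/3}\mu(B)^{-1/3}.
\]
Apply Lemma~\ref{l: correction}~(ii) in $2B$ and set $g'=f-f^*$. Then $g'$
annihilates $Q(2B)$, and in particular it has integral $0$. It is at most
$C\Lambda^{-1/3}$ times a $3/2$-atom, so
$\norm{g'}{H^1}\le C\Lambda^{-1/3}$. The function $g=a-g'=(a-f)+f^*$
annihilates $Q(2B)$ and is bounded by $C\Lambda/\mu(2B)$. Thus
$\norm gZ\le C\Lambda$.

\smallskip
\emph{Step II: the $\infty$-atoms associated to balls of radius exactly $t$
form an approximable set.} Let $a$ be such an atom, associated to $B(o,t)$,
and put $v=\cR_\si^ka$. By Lemma~\ref{l: tails}~(ii),
\[
\int v\wrt\mu=0,\qquad\int\bigl(1+d(o,\cdot)\bigr)\,|v|\wrt\mu\le C .
\]
Let $z\in\Sigma_t$. If $d(z,o)>3t$, then $v\in Q(B(z,2t))$, and
Lemma~\ref{l: correction}~(i) gives
\[
\mu(E_z)\,\norm v{L^\infty(E_z)}\le C\int_{B(z,2t)}|v|\wrt\mu .
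\]
The balls $B(z,2t)$ have bounded overlap. For the boundedly many remaining
$z$ we use $\norm v\infty\le\si^{-k}/\mu(B(o,t))$. By
Lemma~\ref{l: economical}, $v=\sum_j\la_ja_j$, where $\sum_j|\la_j|\le C$ and
the $a_j$ are $\infty$-atoms associated to balls of radius $2t$. Since the
radius is fixed, the series also converges in $L^2_{\mathrm{loc}}(M)$.

Choose an even function $\omega$ in $C_c^\infty(-t/k,t/k)$ with
$\int\omega(\xi)\cosh(\sqrt\si\,\xi)\wrt\xi=1$. Its Fourier transform
satisfies $\widehat\omega(\pm i\sqrt\si)=1$. Hence
\[
\Psi(\zeta)=\Bigl(\frac{1-\widehat\omega(\zeta)}{\si+\zeta^2}\Bigr)^k
\qquad\text{and}\qquad
\Phi(\zeta)=1-\bigl(1-\widehat\omega(\zeta)\bigr)^k
\]
are even entire functions of exponential type at most $t$. On the real line
$(\si+\zeta^2)^k\Psi$ is bounded and $\Phi$ is a Schwartz function. By the
Paley--Wiener theorem, Remark~\ref{r: fps} applies to both $\Psi$ and $\Phi$.
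Since $(\si+\zeta^2)^k\Psi+\Phi=1$ and $a=(\si+\cL)^kv$,
\[
a=(\si+\cL)^k\,\Psi(\sqrt\cL)\,a
+\sum_j\la_j\,(\si+\cL)^k\,\Phi(\sqrt\cL)\,a_j .
\]
Here $(\si+\cL)^k\Phi(\sqrt\cL)$ may be applied term by term, because it is
bounded on $L^2(M)$ and enlarges supports by at most $t$.

The functions $\Psi(\sqrt\cL)a$ and $\Phi(\sqrt\cL)a_j$ have integral $0$ and
are supported in closed balls of radius $3t\le s/2$. By
Lemma~\ref{l: cancellation}, the spectral theorem and doubling, their images
under $(\si+\cL)^k$ are bounded multiples of $(k,2,\si)$-atoms. Now apply
Step~I.

\smallskip
\emph{Step III: conclusion.} Let $\vep>0$, and let $a$ be an $\infty$-atom
associated to $B\in\cB_t$. Choose $\theta\le1/2$ so that
$C\theta^\alpha\le\vep$, with $C$ as in Lemma~\ref{l: correction}~(ii).

If $r_B\le\theta s$, apply that lemma in $\theta^{-1}B$. Then $a^*/\vep$ is an
$\infty$-atom, so $\norm{a^*}{H^1}\le\vep$. Moreover $a-a^*$ is at most
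$C_\theta$ times a $(k,\infty,\si)$-atom associated to
$\theta^{-1}B\in\cB_s$.

If $r_B>\theta s$, then $a$ is at most $C_\theta$ times an $\infty$-atom
associated to $B(c_B,t)$. We apply Step~II with $\vep/C_\theta$ in place of
$\vep$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l: sufficiency}~{\rm(ii)}]
Fix $\vep>0$. Let $B=B(x,r)$, with $r\le1/2$, and let $a$ be a
$(1,\infty,\si)$-atom associated to $\frac12B$. By
Lemma~\ref{l: cancellation}, $u=\cR_\si a$ has integral $0$ and is supported
in the closure of $\frac12B$. So $u$ also solves the Dirichlet problem
$(\si+\cL)u=a$ in $B$, whence
\[
\norm u\infty\le\min\bigl(\si^{-1},\Theta(B)\bigr)\,\norm a\infty .
\]
The resolvent identity gives
\begin{equation}\label{f: resolvent}
\cR_\tau a=u+(\si-\tau)\,\cR_\tau u .
\end{equation}
If $\Theta(B)<\vep$, then $\norm u{H^1}\le\vep$. We claim that if
$\Theta(B)\ge\vep$, then $v=\cR_\tau u$ satisfies $\norm v{H^1}\le C_\vep$.

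We have $\norm v\infty\le C/\mu(B)$. By Lemma~\ref{l: tails} and the symmetry
of $\cR_\tau$, the function $v$ has integral $0$ and
\[
\int_{M\setminus B(x,\rho)}|v|\wrt\mu
\le C_\vep\,(r/\rho)^\gamma\,\e^{-\gamma\rho},\qquad\rho\ge r .
\]
For $j\ge0$ put $B_j=2^jB$, $L_j=2^j\exp(2^jr)$ and
\[
v_j=\Bigl(v+\frac1{\mu(B_j)}\int_{M\setminus B_j}v\wrt\mu\Bigr)\One_{B_j}.
\]
Set $v_{-1}=0$ and $f_j=v_j-v_{j-1}$. Then $v=\sum_{j\ge0}f_j$ in $L^1(M)$.
Each $f_j$ is supported in $B_j$, has integral $0$, and satisfies
\[
\norm{f_j}\infty\le C/\mu(B),\qquad\norm{f_j}1\le C_\vep\,L_j^{-\gamma/2}.
\]
By \eqref{f: doubling}, $\mu(2B_j)\le CL_j^{2\nu}\mu(B)$. So \eqref{f: large}
gives
\[
\norm{f_j}{H^1}\le C_\vep\,(1+2^jr)\,L_j^{2\nu/p'-\gamma/(2p)} .
\]
For $p$ close to $1$ the exponent is negative, and the sum over $j$ is bounded
independently of $r$. This proves the claim.

By part (i), with $k=1$ and $s=1/4$, every $f$ in $H^1(M)$ is a sum of atoms
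$a$ as above, with coefficients of $\ell^1$ norm at most $C\norm f{H^1}$.
Apply \eqref{f: resolvent} to each atom and separate the two cases. We get
\[
\cR_\tau f=f'+\cR_\tau f'',\qquad
\norm{f'}{H^1}\le C_\vep\norm f{H^1},\qquad
\norm{f''}{H^1}\le C\vep\,\norm f{H^1},
\]
where $C$ does not depend on $\vep$. Choose $\vep$ with $C\vep\le1/2$ and
iterate. The remainders tend to $0$ in $L^1(M)$, and therefore
$\norm{\cR_\tau f}{H^1}\le2C_\vep\norm f{H^1}$.
\end{proof}

\end{document}
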